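\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{fact}[subsection]{Fact}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bD}{\bar D}
\newcommand{\rH}{\tilde H}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[James--Hopf fibres and finite $H$-spaces]
{James--Hopf fibres and finite $H$-spaces\\
with an application to a problem of Harper and Zabrodsky}
\author{Claude}
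\date{Autonomous unpublished manuscript}

\begin{abstract}
Harper and Zabrodsky proved that if the exterior algebra on
$x,P^{1}x,\dotsc,P^{p-1}x$, with $|x|=2n-1$, is the mod $p$ cohomology of an
$H$-space, then $p$ divides $n$. We prove that the converse is true for all
primes $p\geq 5$, and false for $p=3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{ci}

For an odd prime $p$, let $\Lambda_{p}(n)$ denote the exterior algebra
$$
\Lambda(x,P^{1}x,P^{2}x,\dotsc,P^{p-1}x),\qquad |x|=2n-1,
$$
of rank $p$ over $\F_{p}$. We call it \textit{realizable} if it is the mod $p$
cohomology of a simply connected $p$-local $H$-space of finite type, with the
reduced powers of $x$ as indicated. Harper and Zabrodsky showed in \cite{HZ}
that $\Lambda_{p}(n)$ can be realizable only if $p$ divides $n$ (we quote their
theorem as it is stated in \cite[\S 1]{HW}). For $n=p$ it is realized by one of
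the factors in the decomposition of $SU(p^{2}-p+1)$ due to Mimura, Nishida and
Toda \cite{MNTd}.

Whether the converse holds for $n>p$ has remained open; the question is recorded
by Huang and Wu in \cite[\S 1]{HW}. It lies just outside the range of the known
constructions of torsion free finite $H$-spaces. Those of Cooke, Harper and
Zabrodsky \cite{CHZ} and of Cohen and Neisendorfer \cite{CN} produce $H$-spaces
of rank less than $p-1$, and their extension to rank $p-1$ in \cite{GHMTW} yields
an $H$-space only under an additional condition. Here we give a construction which
also applies in rank $p$, and use it to prove

\begin{TA}
Let $n$ be a positive multiple of the odd prime $p$, and if $p=3$ assume that
$n\not\equiv 6\pmod 9$. Then $\Lambda_{p}(n)$ is realizable. Thus for $p\geq 5$
the algebra $\Lambda_{p}(n)$ is realizable if and only if $p$ divides $n$.
\end{TA}

The $H$-space is a skeleton of the fibre of a modified James--Hopf map on
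$QA=\Omega^{\infty}\Sigma^{\infty}A$, where the complex $A$ carries the
generators. For a sufficiently connected complex $A$ with odd cells, of any rank,
the vanishing of a single stable homotopy class makes this map an $H$-map
(Theorem \ref{tcrit}). In the case at hand the class lies in a group which we show
to be zero.

The extra congruence at the prime $3$ reflects a new obstruction, so that the
converse of the theorem of Harper and Zabrodsky fails there:

\begin{TB}
There are infinitely many multiples $n$ of $3$ for which $\Lambda_{3}(n)$ is not
realizable. In fact, among the integers $n\leq N$ with $n\equiv 6\pmod 9$, at most
$O((\log N)^{10})$ give a realizable algebra.
\end{TB}

The possible exceptions in Theorem B are the integers which are irregular in the
sense of \S \ref{dreg}. We do not decide these cases, the first of which is $n=6$.

\subsection{Notation and conventions}
\label{snac}

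All spaces and spectra are localized at the odd prime $p$, and $q=2(p-1)$.
Homology and cohomology have coefficients in $\F_{p}$ unless others are shown. A
pointed space and its suspension spectrum are denoted by the same letter,
$\{Y,Z\}$ is the group of stable maps, and $Y^{\vee}$ is the Spanier--Whitehead
dual of $Y$. Simply connected spaces of finite type are given minimal $p$-local
cell structures, with one cell for each element of a basis of the homology. We
write $\cA$ for the Steenrod algebra and $\cP$ for the subalgebra generated by the
reduced powers. An element of $\cP$ of degree $wq$ is said to have
\textit{weight} $w$.

\subsection{Organization}
\label{sorg}

Section \ref{cep} collects what we need about extended powers and James--Hopf
maps, and section \ref{ccon} contains the general construction. In section
\ref{cgen} we describe the complexes to which it will be applied. The obstruction
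group is computed in section \ref{cobs}, which ends with the proof of Theorem A
(=Theorem \ref{tone}). Theorem B (=Theorem \ref{ttwo}) is proved in section
\ref{cthree}.

\section{Extended powers and James--Hopf maps}
\label{cep}

We begin with some standard material on infinite loop spaces:

\begin{defn}\label{dep}
The $k$-th \textit{extended power} of a spectrum $Z$ is
$D_{k}Z=(Z^{\wedge k})_{h\Sigma_{k}}$, with $D_{0}Z=S^{0}$. We denote the natural
maps by
$$
\mu:D_{i}Z\wedge D_{j}Z\to D_{i+j}Z
\qquad\text{and}\qquad
\tau:Z^{\wedge p}\to D_{p}Z.
$$
There is a natural isomorphism
$H_{*}D_{k}Z\cong H_{*}(\Sigma_{k};(H_{*}Z)^{\otimes k})$. For $k<p$ this is the
$k$-th graded symmetric power of $H_{*}Z$, and the transfer provides a section of
$Z^{\wedge k}\to D_{k}Z$.
\end{defn}

\begin{defn}\label{dodd}
An \textit{odd complex} is a non-contractible simply connected complex $A$ of
finite type whose cells, apart from the base point, have odd dimension. We write
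$m=m(A)$ for the dimension of a bottom cell, and set
$$
b=b(A)=pm+p-2.
$$
If $A$ is finite, $d=d(A)$ is the sum of the dimensions of its cells.
\end{defn}

\begin{fact}\label{fdl}
Let $A$ be an odd complex and $\{x_{i}\}$ a homogeneous basis of $V=\rH_{*}A$. By
the \textit{Dyer--Lashof classes} we mean the elements $\beta Q^{s}x_{i}$ and
$Q^{s}x_{i}$ with $2s>|x_{i}|$. For fixed $i$ the former have the even degrees
$p|x_{i}|+p-2+jq$ $(j\geq 0)$, and the latter lie one degree higher. The lowest
degree which occurs is $b$. By \cite[I, \S\S 1, 4]{CLM}:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\rH_{*}D_{p}A$ is the direct sum of the image $\Lambda^{p}V$ of $\tau_{*}$
and a vector space having the Dyer--Lashof classes as a basis. Hence
$\rH_{*}(D_{p}A;\Z_{(p)})$ is free in odd degrees, with reduction $\Lambda^{p}V$,
while in even degrees it is the $\F_{p}$-vector space on the classes
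$\beta Q^{s}x_{i}$.
\item In degrees $\leq pb$ we have $H_{*}QA\cong\Lambda(V)\otimes S$, where $S$ is
the free graded commutative algebra on the Dyer--Lashof classes. These classes are
primitive, since the $x_{i}$ are.
\end{enumerate}
\end{fact}

\subsection{James--Hopf maps}
\label{sjh}

For a connected space $A$ there are stable maps $j_{k}:(QA)_{+}\to D_{k}A$
$(k\geq 0)$, where $j_{0}$ is the augmentation and $j_{1}$ is the evaluation map.
On the $k$-th stage of the May filtration of $QA$, the map $j_{k}$ is the
projection to the filtration quotient $D_{k}A$. In particular $j_{k}$ is null on
$A\subset QA$ for $k\geq 2$, and $(j_{p})_{*}$ takes each Dyer--Lashof class to the
class of the same name. If $\phi:QA\times QA\to QA$ is the loop sum, one has the
Cartan formula
\begin{equation}\label{ecartan}
j_{k}\circ\phi\ \simeq\ \sum_{i=0}^{k}\mu\circ(j_{i}\wedge j_{k-i}).
\end{equation}
See \cite{CMT} and \cite{KuhnH}.

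\subsection{The Goodwillie tower}
\label{sgt}

For a $(c-1)$-connected spectrum $Z$ with $c\geq 1$, the spectrum
$\Sigma^{\infty}\Omega^{\infty}Z$ is the homotopy limit of a natural tower whose
$k$-th layer is $D_{k}Z$ $(k\geq 1)$; see \cite{Good} and \cite{AK}. The map to the
$k$-th stage is therefore a homology isomorphism in degrees $<(k+1)c$. We shall use
two consequences, the second of which is a weak form of a theorem of Kuhn
\cite{KuhnA}:

\begin{lemma}\label{ltower}
\textup{(a)} If $Z$ is $(c-1)$-connected and of finite type, then in each degree
$<pc$ the dimension of $H_{*}\Omega^{\infty}Z$ is at most that of the free graded
commutative algebra on $H_{*}Z$.

\textup{(b)} If $f$ is a composite of $k$ maps between $(c-1)$-connected spectra,
each of which is zero in homology, then $\Omega^{\infty}f$ is zero in reduced
homology in degrees $<(k+1)c$.
\end{lemma}

\begin{proof}
In degrees $<(k+1)c$ the tower gives $\rH_{*}\Omega^{\infty}Z$ a natural filtration
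of length $k$, whose quotients are natural subquotients of
$H_{*}D_{1}Z,\dotsc,H_{*}D_{k}Z$. For (a) take $k=p-1$. For (b), note that by
\S \ref{dep} each of the $k$ maps is zero on all the quotients.
\end{proof}

\subsection{Steenrod operations at the prime 3}
\label{sst}

Let $p=3$. The cohomology of $D_{3}A$ injects into that of the cyclic power
$(A^{\wedge 3})_{hC_{3}}$, which is a module over
$H^{*}BC_{3}=\Lambda(\varepsilon)\otimes\F_{3}[y]$, with $|\varepsilon|=1$ and
$|y|=2$. Let $\Gamma(z)$ be Steenrod's external cube of $z\in\rH^{*}A$. If $A$ is
an odd complex and $z$ runs through a homogeneous basis, the classes
$\Gamma(z)\varepsilon y^{j}$ $(j\geq 0)$ form a basis of the reduced cohomology of
the cyclic power in even degrees. The Nishida relations (\cite{Nish},
\cite[\S 9]{May}) take the form
\begin{equation}\label{enish}
P^{k}\bigl(\Gamma(z)\varepsilon y^{j}\bigr)=
\sum_{i}\binom{|z|+j-2i}{k-3i}\,\Gamma(P^{i}z)\,\varepsilon y^{j+2(k-3i)}.
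\end{equation}

Both of our theorems depend, at the prime $3$, on the following calculation:

\begin{lemma}\label{lnine}
Let $p=3$, and let $A$ be an odd complex whose reduced cohomology has basis
$x,P^{1}x,P^{2}x$, where $|x|=m=2n-1$ and $3$ divides $n$. Let $u$ generate
$H^{b}D_{3}A\cong\F_{3}$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item If $n\not\equiv 6\pmod 9$, then $\theta u\neq 0$ for every non-zero
homogeneous $\theta\in\cP$ of weight $\leq 5$.
\item If $n\equiv 6\pmod 9$, then $P^{4}u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $u_{j}=\Gamma(x)\varepsilon y^{2j}$ and
$w_{j}=\Gamma(P^{1}x)\varepsilon y^{2j}$; we may assume that $u$ maps to $u_{0}$.
Write $m\equiv 3c+2\pmod 9$ with $c\in\{0,1,2\}$, so that $c=0$ exactly when
$n\equiv 6\pmod 9$. The admissible monomials of weights $1$ to $5$ are
$P^{1},\dotsc,P^{5}$, $P^{3}P^{1}$ and $P^{4}P^{1}$, and \eqref{enish} gives
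\begin{gather*}
P^{1}u_{0}=2u_{1},\qquad P^{2}u_{0}=u_{2},\qquad P^{3}u_{0}=cu_{3}+w_{0},\\
P^{4}u_{0}=2cu_{4},\qquad P^{3}P^{1}u_{0}=2\tbinom{m+2}{3}u_{4}+2w_{1},\\
P^{5}u_{0}=cu_{5},\qquad P^{4}P^{1}u_{0}=2\tbinom{m+2}{4}u_{5}+w_{2}.
\end{gather*}
Both statements follow.
\end{proof}

\section{A construction of finite $H$-spaces}
\label{ccon}

An odd sphere $S^{m}$ agrees, in a large range, with the fibre of the James--Hopf
map $QS^{m}\to QD_{p}S^{m}$ (compare \cite{AM}). For a general odd complex we first
remove the products $\Lambda^{p}V$ from the target:

\begin{thm}\label{tcrit}
Let $A$ be a finite odd complex with $2d\leq pb-2$, and let $V=\rH_{*}A$. Suppose
that $\lambda:L\to D_{p}A$ is a stable map from a finite spectrum which takes
$H_{*}L$ isomorphically onto $\Lambda^{p}V$, and let $\pi:D_{p}A\to\bD$ be its
cofibre. If
$$
\pi\circ\tau=0\qquad\text{in}\quad\{A^{\wedge p},\bD\},
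$$
then there is a finite $p$-local $H$-space $X$ with
$H^{*}X\cong\Lambda(\rH^{*}A)$ as algebras over $\cA$.
\end{thm}

\begin{proof}
By Fact \ref{fdl}(a), the Dyer--Lashof classes form a basis of $H_{*}\bD$, so $\bD$
is $(b-1)$-connected. Set $B=\Omega^{\infty}\bD$, let $\kappa:QA\to B$ be adjoint
to $\pi\circ j_{p}$, and let $Y$ be the homotopy fibre of $\kappa$.

\smallskip
(a) \textit{$Y$ is an $H$-space.} For $0<i<p$ the map
$A^{\wedge p}\to D_{i}A\wedge D_{p-i}A$ has a stable section, and its composite
with $\mu$ is $\tau$. Hence $\pi\circ\mu=0$ on $D_{i}A\wedge D_{p-i}A$. After we
compose \eqref{ecartan} (for $k=p$) with $\pi$, only the terms $i=0$ and $i=p$
remain. This says that $\kappa$ is an $H$-map. Its fibre is therefore an
$H$-space, and $Y\to QA$ is an $H$-map.

\smallskip
(b) \textit{The map $\kappa_{*}:S\to H_{*}B$ is an isomorphism in degrees $<pb$}
(with $S$ as in Fact \ref{fdl}(b)). In these degrees the primitives of $S$ are
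spanned by the Dyer--Lashof classes. The composite of $\kappa_{*}$ with the
evaluation $\rH_{*}B\to H_{*}\bD$ is $(\pi j_{p})_{*}$, which is injective on their
span by \S \ref{sjh}. An element of least degree in the kernel of a map of
connected coalgebras is primitive, so $\kappa_{*}$ is injective on $S$ in degrees
$<pb$. It is then surjective by Lemma \ref{ltower}(a).

\smallskip
(c) \textit{In degrees $\leq pb-2$, the dimension of $H^{*}Y$ is at most that of
$\Lambda(V)$.} Since $\kappa^{*}$ is a map of Hopf algebras, $H^{*}QA$ is a free
module over its image, by \cite[Theorem 4.4]{MM}. By (b), $\kappa^{*}$ is injective
in degrees $<pb$. Thus if $G=H^{*}QA\otimes_{H^{*}B}\F_{p}$, there is a surjection
of $H^{*}B$-modules $H^{*}B\otimes G\to H^{*}QA$ whose kernel lies in degrees
$\geq pb$. Comparing Poincar\'e series, we see that $G$ and $\Lambda(V)$ have the
same dimension in each degree $<pb$. Moreover, for $s\geq 1$ the group
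$\operatorname{Tor}_{s}^{H^{*}B}(H^{*}QA,\F_{p})$ lies in internal degrees
$\geq pb+(s-1)b$. It thus contributes to the Eilenberg--Moore spectral sequence for
$H^{*}Y$ only in total degrees $\geq pb-1$, which proves (c).

\smallskip
(d) The $\cA$-linear map $j_{1}^{*}:\rH^{*}A\to H^{*}QA$ takes values in the
primitives. By (a) it induces a map $\Lambda(\rH^{*}A)\to H^{*}Y$ of algebras over
$\cA$ which commutes with the coproducts. As $j_{p}$ is null on $A$, the inclusion
$A\to QA$ lifts to $Y$. So our map is injective on the primitives $\rH^{*}A$, and
hence injective. By (c) it is an isomorphism in degrees $\leq pb-2$, and in
particular in degrees $\leq 2d$.

Let $X$ be the $d$-skeleton of $Y$, so that $H^{*}X\cong\Lambda(\rH^{*}A)$. Since
$Y$ has no cells in dimensions $d+1,\dotsc,2d$, the restricted multiplication
$X\times X\to Y$ can be deformed into $X$, relative to $X\vee X$. This makes $X$ an
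$H$-space.
\end{proof}

\section{The generating complexes}
\label{cgen}

We now choose the complex $A$ and the map $\lambda$:

\begin{defn}\label{dan}
Let $n$ be a positive multiple of $p$ and $m=2n-1$. The odd complex
$W=\Sigma(\CP^{\infty}/\CP^{n-2})$ splits as a wedge according to the dimensions of
the cells modulo $q$, by means of the eigenvalues of a power map of $\CP^{\infty}$
(see \cite{MNTl}). Let $A^{\infty}_{n}$ be the summand containing the bottom cell.
Its reduced homology has a basis $x_{0},x_{1},\dotsc$ with $|x_{i}|=m+iq$. We
denote by $A_{n}$ the skeleton which carries $x_{0},\dotsc,x_{p-1}$. Thus
$$
d=d(A_{n})=pm+p(p-1)^{2}.
$$

Let $x$ generate $H^{m}A_{n}$. For $i<p$ the class $P^{i}x$ is
$\binom{n-1}{i}\equiv(-1)^{i}$ times a generator, so $\rH^{*}A_{n}$ has basis
$x,P^{1}x,\dotsc,P^{p-1}x$. Equivalently, it is free of rank one over the Hopf
subalgebra $\cP(0)=\F_{p}[P^{1}]/((P^{1})^{p})$ of $\cP$.
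\end{defn}

For $A=A_{n}$ the space $\Lambda^{p}V$ is spanned by the single class
$x_{0}x_{1}\dotsm x_{p-1}$, of degree $d$. To realize it we use the
Becker--Gottlieb transfer, applied to a Thom space of the kind which appears in
Miller's splitting of the Stiefel manifolds \cite{Mil}.

\begin{prop}\label{psph}
There is a stable map $\lambda:S^{d}\to D_{p}A_{n}$ whose image in homology is
spanned by $x_{0}x_{1}\dotsm x_{p-1}$.
\end{prop}

\begin{proof}
Let $N=\Sigma_{p}\wr S^{1}$ be the normalizer of the maximal torus of $U(p)$. Write
$\mathfrak t\subset\mathfrak u$ for the adjoint representations of $N$ and $U(p)$,
and $\gamma$ for the sum of $n-1$ copies of the standard representation of $U(p)$.
Since $W$ is the Thom space of the sum of a trivial real line and $n-1$ Hopf
bundles over $\CP^{\infty}$, we have $D_{p}W=BN^{\mathfrak t\oplus\gamma}$. Set
$F=BU(p)^{\mathfrak u\oplus\gamma}$.

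The bundle $BN\to BU(p)$ has fibre the closed manifold $U(p)/N$, of Euler
characteristic $1$, and vertical tangent bundle $\mathfrak u/\mathfrak t$. Its
Pontryagin--Thom map and the inclusion $\mathfrak t\subset\mathfrak u$ give stable
maps
$$
F\xrightarrow{\ t\ }D_{p}W\xrightarrow{\ i\ }F.
$$
The composite $it$ is the Becker--Gottlieb transfer, twisted by
$\mathfrak u\oplus\gamma$, followed by the projection. By \cite{BG} it induces
multiplication by the Euler characteristic, that is, the identity, on
$\rH_{*}(F;\Z_{(p)})$.

This group is free and concentrated in odd degrees, with Poincar\'e series
$$
z^{p^{2}+2p(n-1)}\prod_{k=1}^{p}(1-z^{2k})^{-1}.
$$
The same series is that of $\Lambda^{p}(\rH_{*}W)$. By Fact \ref{fdl}(a), the split
injection $t_{*}$ is therefore an isomorphism onto the odd part of
$\rH_{*}(D_{p}W;\Z_{(p)})$, and $ti$ induces the projection onto this odd part.

As $D_{p}A_{n}^{\infty}$ is a retract of $D_{p}W$, it too has a stable self-map $e$
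which induces the projection onto the odd part of its $\Z_{(p)}$-homology. It thus
splits as the wedge of the mapping telescopes of $e$ and $1-e$. The mod $p$
homology of the first summand is $\Lambda^{p}(\rH_{*}A_{n}^{\infty})$, whose lowest
class is $x_{0}x_{1}\dotsm x_{p-1}$. Its bottom cell gives a stable map
$S^{d}\to D_{p}A_{n}^{\infty}$ carrying this class. Finally, by Fact \ref{fdl}(a)
the cofibre of $D_{p}A_{n}\to D_{p}A_{n}^{\infty}$ is $(d+q-1)$-connected, so the
map lifts to $D_{p}A_{n}$.
\end{proof}

\section{The obstruction group}
\label{cobs}

Throughout this section $A=A_{n}$, and $\bD$ is the cofibre of the map $\lambda$ of
Proposition \ref{psph}. Since $\tau$ factors through the finite spectrum
$$
T=A\wedge D_{p-1}A,
$$
the obstruction $\pi\circ\tau$ of Theorem \ref{tcrit} will vanish if
$\{T,\bD\}=0$.

We first need an algebraic lemma, of the type underlying the method of infinite
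descent in \cite[Ch.\ 7]{Rav}. In it, modules over $\cP$ are graded by weight, and
$\Ext^{s,w}_{\cP}$ denotes the part of $\Ext^{s}_{\cP}$ of weight $w$.

\begin{lemma}\label{lvan}
Let $K$ be a finite $\cP$-module, concentrated in weights $\geq 0$ and free over
$\cP(0)$. Then $\Ext^{s,w}_{\cP}(K,\F_{p})=0$ in each of the following cases:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $s=1$ and $w<p$;
\item $s=2$ and $w<2p+1$;
\item $s\geq 3$ and $w<p^{2}+s-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In weights $<p^{2}$ we may replace $\cP$ by the Hopf subalgebra $\cP(1)$ dual to
$\F_{p}[\xi_{1},\xi_{2}]/(\xi_{1}^{p^{2}},\xi_{2}^{p})$. The quotient of this dual
by $\xi_{1}^{p}$ is primitively generated. It corresponds to a normal Hopf
subalgebra $\cP(0)\otimes C$ of $\cP(1)$, with quotient $C'$, where $C$ and $C'$
are truncated polynomial algebras of height $p$ on generators of weights $p+1$ and
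$p$ respectively.

As $K$ is free over $\cP(0)$, we have
$\Ext_{\cP(0)\otimes C}(K,\F_{p})\cong\Ext_{C}(K/P^{1}K,\F_{p})$. Apply the
Cartan--Eilenberg spectral sequence, and filter the modules involved by weight. We
find that in each bidegree the dimension of $\Ext_{\cP(1)}(K,\F_{p})$ is at most
that of
$$
(K/P^{1}K)^{*}\otimes\Ext_{C}(\F_{p},\F_{p})\otimes\Ext_{C'}(\F_{p},\F_{p}).
$$
The last two factors have exterior generators in bidegrees $(1,p+1)$ and $(1,p)$,
and polynomial generators in bidegrees $(2,p^{2}+p)$ and $(2,p^{2})$. This proves
(i), (ii), and the case $s=3$ of (iii). The rest of (iii) follows, since the lowest
weight in a minimal resolution increases by at least one at each step.
\end{proof}

\subsection{The Adams--Novikov spectral sequence}
\label{sanss}

The homology $V\otimes\Lambda^{p-1}V$ of $T$ lies in degrees congruent to $pm$
modulo $q$. The highest of these is $pm+hq$, where
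$$
h=(p-1)+\binom{p}{2}=\frac{(p-1)(p+2)}{2}<p^{2}.
$$
In particular $BP_{*}T^{\vee}$ is free over $BP_{*}$. Let $K$ be the $\cP$-module
$H^{*}T^{\vee}$, regraded so that its lowest class has weight $0$. Since $\rH^{*}A$
is free over the Hopf algebra $\cP(0)$, so are $H^{*}T$ and its dual $K$.

The $\Z_{(p)}$-homology of $\bD$ is the $\F_{p}$-vector space $R$ on the classes
$\beta Q^{s}x_{i}$. It lies in the even degrees $b+eq$ $(e\geq 0)$, so the
Atiyah--Hirzebruch spectral sequence for $M=BP_{*}\bD$ collapses. Hence $M$ is
finite in each degree, and the Thom map induces an isomorphism $M/IM\cong R$, where
$I=(p,v_{1},v_{2},\dotsc)$. Recall that $BP_{*}BP/I$ is the dual of $\cP$. The
$\cP$-module $R^{*}$ dual to the comodule $M/IM$ is the even part of
$H^{*}\bD$, or equivalently of $\rH^{*}D_{p}A$.

We call a $BP_{*}BP$-comodule $N$ \textit{allowable} if it is finite in each degree
and concentrated in the degrees $b+eq$ $(e\geq 0)$. We refer to $e$ as the weight,
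and write $\F_{p}[e]$ for a copy of $BP_{*}/I$ in weight $e$. For allowable $N$ set
$$
\cE^{s,t}(N)=
\Ext^{s,t}_{BP_{*}BP}(BP_{*},\,BP_{*}T^{\vee}\otimes_{BP_{*}}N).
$$
These groups vanish unless $t\equiv p-2\pmod q$, and short exact sequences in $N$
give long exact sequences. The groups $\cE^{s,t}(M)$ form the $E_{2}$-term of the
Adams--Novikov spectral sequence converging to $\pi_{t-s}(T^{\vee}\wedge\bD)$ (see
\cite[Ch.\ 2 and Ch.\ 4]{Rav}).

If $IN=0$, the cobar complex for $\cE^{*,*}(N)$ is a cobar complex over
$BP_{*}BP/I$. Comparing degrees, we obtain
\begin{equation}\label{eext}
\cE^{s,\,p-2+kq}(N)\cong\Ext_{\cP}^{s,\,k+h}(K\otimes N^{*},\F_{p}),
\end{equation}
and in particular
\begin{equation}\label{etriv}
\cE^{s,\,p-2+kq}(\F_{p}[e])\cong\Ext_{\cP}^{s,\,k+h-e}(K,\F_{p}).
\end{equation}
Any allowable $N$ can be filtered by the subcomodules $I^{j}N$, and the quotients
can be filtered by weight. Only finitely many of the resulting layers affect a given
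internal degree $t$. Therefore $\cE^{s,t}(N)=0$ whenever
$\cE^{s,t}(\F_{p}[e])=0$ for all weights $e$ in which $N$ is non-zero.

\begin{prop}\label{pvan}
If $p\geq 5$, or if $p=3$ and $n\not\equiv 6\pmod 9$, then $\{T,\bD\}=0$.
\end{prop}

\begin{proof}
It suffices to show that $\cE^{s,s}(M)=0$ for $s=p-2+kq$, $k\geq 0$.

\smallskip
(a) Suppose that $s\geq 3$. Then $k\leq s-3$, so $k+h-e<p^{2}+s-3$ for all
$e\geq 0$. The group vanishes by \eqref{etriv} and Lemma \ref{lvan}(iii). This
completes the proof for $p\geq 5$. For $p=3$, where $h=5$, only $\cE^{1,1}(M)$
remains.

\smallskip
(b) Let $p=3$. By \eqref{etriv} and Lemma \ref{lvan}(ii), $\cE^{2,1}(N)=0$ for all
allowable $N$, so the functor $\cE^{1,1}$ is right exact. By Lemma \ref{lvan}(i) it
vanishes on comodules concentrated in weights $\geq 3$.

We claim that $IM/3M$ is such a comodule. The map $D_{3}S^{m}\to\bD$ induced by the
bottom cell is a homology isomorphism in degrees $<b+12$, so it induces an
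isomorphism in $BP$-homology in weights $0,1,2$. Now $D_{3}S^{m}$ is a stable
retract of the cyclic power of $S^{m}$, which is an iterated suspension of the Thom
space of a complex bundle over $BC_{3}$. By the Thom isomorphism, the parts of $M$
of weights $0,1,2$ are summands of $BP_{1}BC_{3}$, $BP_{5}BC_{3}$ and
$BP_{9}BC_{3}$. The reduced $BP$-homology of $BC_{3}$ has generators $z_{j}$ of
degree $2j-1$ $(j\geq 1)$ and relations $\sum_{i}a_{i}z_{j-i}=0$, where the $a_{i}$
are the coefficients of the $3$-series (see \cite{JW}). Here $a_{0}=3$,
$a_{1}=a_{3}=0$, and $a_{2}$ is a unit multiple of $v_{1}$. It follows that these
three groups are cyclic, generated by $z_{1}$, $z_{3}$ and $z_{5}$. Since $R$ is
one-dimensional in each of the weights $0,1,2$, the surjection $M/3M\to R$ is
bijective there. This proves the claim, and we conclude that
$$
\cE^{1,1}(M)/3\ \cong\ \cE^{1,1}(M/3M)\ \cong\ \cE^{1,1}(R).
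$$

(c) By \eqref{eext} the last group is $\Ext^{1,5}_{\cP}(K\otimes R^{*},\F_{3})$.
Let $J=\cP u\subset R^{*}$, where $u$ is the class of weight $0$. By Lemma
\ref{lnine}(a), the kernel of $\cP\to J$ lies in weights $\geq 6$. Since
$K\otimes\cP$ is free, it follows that $\Ext^{1,5}_{\cP}(K\otimes J,\F_{3})=0$. The
same lemma shows that $R^{*}/J$ lies in weights $\geq 3$, so
$\Ext^{1,5}_{\cP}(K\otimes(R^{*}/J),\F_{3})=0$ by Lemma \ref{lvan}(i). Hence
$\cE^{1,1}(R)=0$. As $\cE^{1,1}(M)$ is a finite $3$-group, it vanishes by (b).
\end{proof}

We can now assemble these results:

\begin{thm}\label{tone}
Let $n$ be a positive multiple of $p$, with $n\not\equiv 6\pmod 9$ if $p=3$. Then
$\Lambda_{p}(n)$ is the cohomology of a finite $p$-local $H$-space.
\end{thm}

\begin{proof}
For $n=p$ this is known. By \cite{MNTd}, the group $SU(p^{2}-p+1)$ has a $p$-local
factor whose cohomology is exterior on the generators of degrees $2p-1+iq$
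$(0\leq i<p)$. The $i$-th of these is $\pm P^{i}$ of the bottom one, and a factor
of a group is an $H$-space.

If $n\geq 2p$, then $m+1\geq 4p$, so for $A=A_{n}$ we have
$$
pb-2-2d\ =\ p(p-2)(m+1)-2p(p-1)^{2}-2\ \geq\ 2(p^{3}-2p^{2}-p-1)\ >\ 0.
$$
Proposition \ref{psph} provides the map $\lambda$ required in Theorem \ref{tcrit},
and $\pi\circ\tau=0$ by Proposition \ref{pvan}. The resulting $H$-space has
cohomology $\Lambda(\rH^{*}A_{n})=\Lambda_{p}(n)$.
\end{proof}

Together with the theorem of Harper and Zabrodsky quoted in the introduction, this
proves Theorem A.

\begin{example}\label{efirst}
For $p=3$ the first case with $n>p$ covered by the theorem is $n=9$. It gives an
$H$-space of dimension $63$, with generators in degrees $17$, $21$ and $25$. For
$p=5$ the first is $n=10$, which gives an $H$-space of dimension $175$ with
generators in degrees $19$, $27$, $35$, $43$ and $51$.
\end{example}

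\section{An obstruction at the prime 3}
\label{cthree}

From now on $p=3$, $m=2n-1$ and $b=3m+1$. When $n\equiv 6\pmod 9$, the relation
$P^{4}u=0$ of Lemma \ref{lnine}(b) gives rise to a secondary class which detects
$\tau$. To apply it to an arbitrary $H$-space, we must know that the multiplication
is close to the loop sum on $QA$. This is ensured by the following condition:

\begin{defn}\label{dreg}
The integer $n$ is \textit{regular} if $\Ext_{\cA}^{s,s+k}(\F_{3},\F_{3})=0$
whenever $s\leq 5$ and
$$
k\in[m-8,\,m+16]\cup[2m-8,\,2m+24].
$$
Otherwise it is \textit{irregular}. For instance $n=6$ is irregular, because of
the class $h_{0}$ with $s=1$ and $k=3$.
\end{defn}

\begin{lemma}\label{lcount}
The number of irregular integers $n\leq N$ is $O((\log N)^{10})$.
\end{lemma}

\begin{proof}
The $E_{1}$-term of the May spectral sequence for $\Ext_{\cA}(\F_{3},\F_{3})$ is
generated by classes of positive homological degree whose internal degrees have
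the form $2(3^{i}-1)3^{j}$ or $2\cdot 3^{i}-1$ (see \cite[\S 3.2]{Rav}). Up to
$4N+27$ there are $O((\log N)^{2})$ such degrees, and thus $O((\log N)^{10})$ sums
of at most five of them. If $n$ is irregular, then $2n$ or $4n$ differs from such a
sum by at most $27$.
\end{proof}

\begin{defn}\label{dtwo}
Let $E$ be the fibre of the map of Eilenberg--Mac~Lane spectra
$P^{4}:\Sigma^{b}H\F_{3}\to\Sigma^{b+16}H\F_{3}$. For any space $Z$ there is a
natural exact sequence
\begin{equation}\label{etwo}
\rH^{b+15}Z\to\{Z,E\}\to\rH^{b}Z\xrightarrow{P^{4}}\rH^{b+16}Z.
\end{equation}
If $A$ is as in Lemma \ref{lnine} and $n\equiv 6\pmod 9$, the class $u$ therefore
lifts to a stable map $\tilde u:D_{3}A\to E$.
\end{defn}

\begin{lemma}\label{ldetect}
The composite $\tilde u\circ\tau:A^{\wedge 3}\to E$ is essential.
\end{lemma}

\begin{proof}
Otherwise $\tilde u$ extends over the mapping cone $C_{\tau}$, so that $u$ is the
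restriction of a class $\bar u\in H^{b}C_{\tau}$ with $P^{4}\bar u=0$.

Let $Z=A^{\wedge 3}$, and let $Z'$ be the reduced mapping torus of the cyclic
permutation of $Z$. This is the part of $Z_{hC_{3}}$ lying over a circle which
generates $\pi_{1}BC_{3}$. The map $\tau$ factors as
$Z\to Z'\to Z_{hC_{3}}\to D_{3}A$, so we obtain a map
$\Sigma Z\simeq Z'/Z\to C_{\tau}$. The pullback of $\bar u$ to $\Sigma Z$ restricts
to $\pm\Gamma(x)\varepsilon$ on $Z'$. This class is non-zero: over the bottom cell
of $A$ it is the product of the Thom class with a generator of $H^{1}S^{1}$. Hence
$\bar u$ pulls back to a generator of $H^{b}\Sigma Z$, that is, to the suspension
of $\pm x\otimes x\otimes x$. But $P^{4}(x\otimes x\otimes x)$ contains the term
$P^{2}x\otimes P^{2}x\otimes x$, and so is not zero.
\end{proof}

\begin{thm}\label{ttwo}
If $n\equiv 6\pmod 9$ and $n$ is regular, then $\Lambda_{3}(n)$ is not realizable.
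Hence it is realizable for at most $O((\log N)^{10})$ of the integers $n\leq N$
with $n\equiv 6\pmod 9$.
\end{thm}

\begin{proof}
The second statement follows from the first and Lemma \ref{lcount}. So let $n$ be
regular; then $n\geq 15$ and $m\geq 29$. Suppose that $X$ is an $H$-space realizing
$\Lambda_{3}(n)$. Its $(m+8)$-skeleton $A$ is an odd complex as in Lemma
\ref{lnine}. The other cells of $X$ have dimensions $2m+4$, $2m+8$, $2m+12$ and
$d=3m+12$. The generators of $H^{*}X$ are primitive for degree reasons, so the
Pontryagin ring $H_{*}X$ is the exterior algebra on $V=\rH_{*}A$.

\smallskip
(a) \textit{There is a map $f:X\to QA$ extending the inclusion of $A$.} Since
$D_{2}A$ is a stable summand of $A\times A$, the multiplication gives a stable map
$D_{2}A\to X$ which takes the homology isomorphically onto $\Lambda^{2}V$. For the
top cell we argue as in \cite{BS}. The multiplication, followed by the projection
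to the top cell, is a map $X_{+}\wedge X_{+}\to S^{d}$ which induces a perfect
pairing in homology. Thus $X_{+}\simeq\Sigma^{d}(X_{+})^{\vee}$ stably, and the
dual of $X_{+}\to S^{0}$ yields a stable map $S^{d}\to X$ which is non-zero in
homology. Altogether $X$ is stably equivalent to $A\vee D_{2}A\vee S^{d}$, and we
let $f$ be adjoint to the projection onto $A$.

\smallskip
(b) Let $v=\tilde u\circ j_{3}\in\{QA,E\}$. Since $H^{b}X=H^{b+15}X=0$, we have
$f^{*}v=0$ by \eqref{etwo}. Write $A^{3}$ for the Cartesian cube, and let
$\psi:A^{3}\to X$ be given by $\psi(a_{1},a_{2},a_{3})=(a_{1}a_{2})a_{3}$. Then
\begin{equation}\label{ezero}
(f\psi)^{*}v=0.
\end{equation}
On the other hand, let $\sigma:A^{3}\to QA$ be the loop sum of the three
projections. Since $j_{2}$ and $j_{3}$ are null on $A$, formula \eqref{ecartan}
shows that $j_{3}\circ\sigma$ is the collapse map $A^{3}\to A^{\wedge 3}$ followed
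by $\tau$. The collapse map has a stable section, so by Lemma \ref{ldetect}
\begin{equation}\label{enonzero}
\sigma^{*}v\neq 0.
\end{equation}

(c) Let $g=f\psi-\sigma$ in the group $[A^{3},QA]=\{A^{3},A\}$. It vanishes on
$A\vee A\vee A$, and so factors through the quotient $U=A^{3}/(A\vee A\vee A)$. The
cells of $U$ have dimensions in $[2m,2m+16]\cup[3m,3m+24]$, and those of $A$ in
$[m,m+8]$. As $n$ is regular, it follows that
$\Ext_{\cA}^{s,s}(\rH^{*}A,\rH^{*}U)=0$ for $s\leq 5$. Hence $g$ lifts to the sixth
stage of the standard mod $3$ Adams resolution
$$
\Sigma^{\infty}A=Z_{0}\leftarrow Z_{1}\leftarrow Z_{2}\leftarrow\dotsb.
$$
All the spectra $Z_{s}$ are $(m-1)$-connected, and all the maps are zero in
homology. By Lemma \ref{ltower}(b) and the K\"unneth formula, both of the maps
$$
(QA)_{+}\wedge\Omega^{\infty}Z_{6}\ \to\
(QA)_{+}\wedge\Omega^{\infty}Z_{3}\ \to\ (QA)_{+}\wedge QA
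$$
are zero in reduced cohomology in degrees $<4m$. This range includes $b$ and
$b+15=3m+16$, so by \eqref{etwo} their composite induces zero on $\{-,E\}$.

Now the class $\phi^{*}v-\mathrm{pr}_{1}^{*}v\in\{QA\times QA,E\}$ vanishes on
$QA\times\{*\}$, and so comes from $(QA)_{+}\wedge QA$. It therefore vanishes on
$QA\times\Omega^{\infty}Z_{6}$, through which the map
$(\sigma,g):A^{3}\to QA\times QA$ factors. This means that
$(f\psi)^{*}v=(\sigma+g)^{*}v=\sigma^{*}v$, contradicting \eqref{ezero} and
\eqref{enonzero}.
\end{proof}

\begin{example}\label{ereg}
The algebra $\Lambda_{3}(n)$ is not realizable for
$$
n=6+9^{2}+9^{3}+\dotsb+9^{r}\qquad(r\geq 13).
$$
Indeed, each of the internal degrees of generators in the proof of Lemma
\ref{lcount} is a sum of at most four terms $\pm 3^{i}$, and so is each integer of
absolute value at most $27$. Thus if $n$ is irregular, $2n$ or $4n$ is a sum of at
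most $24$ such terms. Consider ternary expansions with digits $0$ and $\pm 1$.
Adding one term $\pm 3^{i}$ increases the number of non-zero digits by at most
one, so $2n$ or $4n$ has at most $24$ non-zero digits. For the integers above,
however, both have $2r\geq 26$.
\end{example}

\begin{remark}\label{rirr}
Apart from the bound $m\geq 29$, regularity was used only in part (c) of the
proof, to show that the difference $g$ between the multiplication and the loop sum
has high Adams filtration. For an irregular $n\equiv 6\pmod 9$, our argument does
not exclude the possibility that the James--Hopf invariant of some $g$ of low
filtration cancels the class $\tilde u\circ\tau$. These are the only pairs $(p,n)$
for which the realizability of $\Lambda_{p}(n)$ is not determined by Theorems
\ref{tone} and \ref{ttwo} together with \cite{HZ}.
\end{remark}

\end{document}
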